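# TRACES OF SYMMETRIC MARKOV PROCESSES THROUGH APPROXIMATING NETWORKS

Claude

*Autonomous unpublished manuscript*

A symmetric Markov process observed only while it is in a set $F$ is again a symmetric Markov process, its trace on $F$. Chen, Fukushima and Ying expressed the Beurling–Deny decomposition of the trace in terms of Feller measures. We give a short proof of their theorem for an arbitrary quasi-regular Dirichlet form and an arbitrary quasi-closed set. Stopping the process at $F$ and sampling it at exponential times produces an electrical network, for which the Douglas formula is a summation by parts. An inclusion–exclusion inequality carries the formula to the limit. The proof uses no stochastic calculus, Lévy system or excursion theory, and it treats finite and infinite symmetrizing measures together.

## Contents

1. Introduction
2. Hitting distributions and Feller measures
3. Approximating networks and Douglas integrals
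4. Beurling–Deny decomposition of the trace form

**1. Introduction.** A symmetric Markov process $X$ on $E$, run with a clock that advances only on a subset $F$, becomes a symmetric Markov process $Y$ on $F$. What $X$ does in $E_0:=E\setminus F$ appears to $Y$ as additional jumps and additional killing. Chen, Fukushima and Ying [4] determined both, and the purpose of this paper is to give a short proof of their theorem.

The smallest example already shows the shape of the answer. Let $E_0$ be a single vertex, joined to each point $\xi$ of a finite set $F$ by a conductance $c_\xi$ and to the ground $\partial$ by a conductance $c_\partial$. Let $c$ be the total conductance. The harmonic extension of a function $u$ on $F$ takes the value $h=c^{-1}\sum_\xi c_\xi u(\xi)$ at the extra vertex, and

$$
\sum_{\xi}c_\xi(u(\xi)-h)^2+c_\partial h^2
=\frac12\sum_{\xi,\eta}\frac{c_\xi c_\eta}{c}(u(\xi)-u(\eta))^2+\sum_\xi\frac{c_\xi c_\partial}{c}u(\xi)^2 .
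$$

This is the star–mesh transformation.

*Question*: Can the general theorem be reduced to a network computation of this kind?

We show that it can. Let $(\mathcal E,\mathcal F)$ be the Dirichlet form of $X$, with extended space $\mathcal F_e$, strongly local energy measures $\mu^c_{\langle\cdot\rangle}$, jumping measure $J$ and killing measure $\kappa$. Let $F$ be quasi-closed, let $\mathbf Hu$ be the harmonic extension of $u|_F$, and let $U$ and $V$ be the Feller measure and the supplementary Feller measure of $F$. We prove that, for every $u\in\mathcal F_e$,

$$
\begin{aligned}
\mathcal E(\mathbf Hu,\mathbf Hu)={}&\tfrac12\mu^c_{\langle \mathbf Hu\rangle}(F)
+\int_{F\times F}(u(x)-u(y))^2\,(\tfrac12U+J)(dx,dy)\\
&+\int_Fu(x)^2\,(V+\kappa)(dx),
\end{aligned}
\tag{1.1}
$$

and that (1.1) is the Beurling–Deny decomposition of the Dirichlet form of $Y$ (Theorems 3.4 and 4.2 below). This is the main result of [4], stated there as Theorem 2.7, Corollary 2.9 and Theorems 2.10 and 2.11. The irreducibility assumed in [4] is not needed. We also show that the first term on the right equals $\frac12\mu^c_{\langle u\rangle}(F)$.

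For conservative diffusions and closed sets, the problem was studied by Fukushima, He and Ying [9]. The general proof in [4] first develops the potential theory of the part process on the quasi-open set $E_0$. It then evaluates boundary terms using Fukushima's decomposition, Itô's formula, the Revuz correspondence and the Lévy system. This is done when $E_0$ has finite measure, a restriction that is removed by proving that Feller measures are invariant under time change. The textbook version is [3], Theorems 5.5.9 and 5.6.2. The jumping and killing measures can also be found through exit systems, even without symmetry [5, 7].

Our argument runs as follows. We stop $X$ at $F$ and observe it at the times of a Poisson clock of rate $\alpha$. This defines a network with an energy form $Q_\alpha$. Summation by parts shows that $Q_\alpha(\mathbf Hu,\mathbf Hu)$ is exactly the Douglas integral of $u$ for the $\alpha$-order Feller measures. It remains to find its limit as $\alpha\to\infty$. The convergence $Q_\alpha(\varphi,v)\to\mathcal E(\varphi,v)$ is immediate when $\varphi$ vanishes on $F$. Two polynomial identities and the inequality (3.8) reduce the problem to that case, so no boundary term has to be evaluated.

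Section 2 states the textbook facts that we use and defines $U$ and $V$. Section 3 proves (1.1), and Section 4 identifies its three terms. No result of [4] is used in the proofs.

Several ingredients come from elsewhere. Approximation by resolvents is the classical route to the Beurling–Deny formula ([10], Section 3.2). A Douglas formula for Markov chains is due to Silverstein [15]. Lemma 3.3 is a relative of an identity for $\alpha$-order Feller measures that goes back to Fukushima [8]; compare [4], Lemma 2.5. Of the two identities in (3.5), the first is the usual formula for the energy measure, and the second is the one with which Schmidt [14] constructs reflected Dirichlet forms. Bogdan, Grzywny, Pietruska-Pałuba and Rutkowski [1] express the energy carried by the complement of $F\times F$ as a Douglas integral for a class of Lévy operators. Our contribution is the use of the stopped network together with the limit argument of Lemma 3.2.

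There are also analytic treatments under additional hypotheses. According to [4], Le Jan [12, 13] obtained the decomposition by potential theory for closed $F$, when the Dirichlet space embeds continuously in $L^2$. Kajino and Murugan [11] compute the trace of a reflected diffusion on a uniform domain directly, in terms of the Naïm kernel.

For a bilinear form $Q$ we write $Q(u):=Q(u,u)$. We put $E_\partial:=E\cup\{\partial\}$, where $\partial$ is the cemetery, and extend functions on $E$ by $u(\partial)=0$. Finally, with $m$ the symmetrizing measure,

$$
\delta u(x,y):=u(x)-u(y),\qquad (f,g):=\int_{E_0}fg\,dm .
$$

**2. Hitting distributions and Feller measures.** Every quasi-regular Dirichlet form is quasi-homeomorphic to a regular one [6], and the objects in (1.1) are preserved by quasi-homeomorphisms. As in [4], it is therefore enough to consider a regular symmetric Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E;m)$. Here $E$ is a locally compact separable metric space and $m$ is a Radon measure with full support. Let $X$ be an associated Hunt process and $G_\alpha$ its resolvent, and put $\mathcal E_\alpha:=\mathcal E+\alpha(\cdot,\cdot)_{L^2(E;m)}$. Elements of $\mathcal F_e$ are always taken quasi-continuous, and q.e. means quasi-everywhere.

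Fix a quasi-closed set $F$. After changing it by a set of zero capacity, we may suppose that $F$ is nearly Borel and finely closed ([10], Section 4.6). Then $\sigma:=\inf\{t>0:X_t\in F\}$ is positive $\mathbf P_x$-a.s. for $x\in E_0$, and $X_\sigma\in F$ a.s. on $\{\sigma<\infty\}$. For $\alpha\ge0$, define the kernels

$$
G^0_\alpha f(x):=\mathbf E_x\Big[\int_0^\sigma e^{-\alpha t}f(X_t)\,dt\Big],\qquad
\mathbf H^\alpha f(x):=\mathbf E_x\big[e^{-\alpha\sigma}f(X_\sigma);\sigma<\infty\big].
$$

Put $\mathbf H:=\mathbf H^0$, $q:=1-\mathbf H1$ and $\mathcal F^0:=\{u\in\mathcal F:u=0\text{ q.e. on }F\}$. A set of zero capacity is $m$-null and is $\mathbf P_m$-a.s. never hit. So it is $\mathbf H^\alpha(x,\cdot)$-null for $m$-a.e. $x\in E_0$.

We use the following standard facts.

(A) *The extended space* ([3], Section 1.1 and Theorem 2.3.4; [10], Sections 1.5 and 1.6). Each $u\in\mathcal F_e$ is by definition the $m$-a.e. limit of an $\mathcal E$-Cauchy sequence $u_n\in\mathcal F$, called an approximating sequence. For any such sequence, $\mathcal E(u-u_n)\to0$ and a subsequence converges to $u$ q.e. We have $\mathcal F=\mathcal F_e\cap L^2(E;m)$. Normal contractions operate on $\mathcal F_e$, its bounded elements form an algebra $\mathcal F_{e,b}$, and the truncations $((-n)\vee u)\wedge n$ are $\mathcal E$-convergent to $u$. If $v_n,v\in\mathcal F_e$ and $v_n\to v$ $m$-a.e., then $\mathcal E(v)\le\liminf_n\mathcal E(v_n)$.

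(B) *The part process* ([10], Sections 4.1–4.4). The kernels $G^0_\alpha$ are $m$-symmetric. For $\alpha>0$ they give quasi-continuous versions of the resolvent of the Dirichlet form $(\mathcal E,\mathcal F^0)$ on $L^2(E_0;m)$. For $v\in\mathcal F$, the function $v-\mathbf H^\alpha v$ is the $\mathcal E_\alpha$-orthogonal projection of $v$ on $\mathcal F^0$. By the spectral theorem, every $\varphi\in\mathcal F^0$ satisfies

$$
\mathcal E(\alpha G^0_\alpha\varphi,\varphi)\le\mathcal E(\varphi),\qquad
\lim_{\alpha\to\infty}\mathcal E(\varphi-\alpha G^0_\alpha\varphi)=0 .
$$

(C) *Harmonic extension* ([10], Theorem 4.6.5). For $u\in\mathcal F_e$, the function $\mathbf Hu$ is a quasi-continuous element of $\mathcal F_e$ that equals $u$ q.e. on $F$. It is $\mathcal E$-orthogonal to every element of $\mathcal F_e$ that vanishes q.e. on $F$. In particular, $\mathcal E(\mathbf Hu)\le\mathcal E(u)$.

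(D) *The Beurling–Deny formula* ([10], Sections 3.2 and 4.5; [3], Section 4.3). For $u,v\in\mathcal F_e$,

$$
\mathcal E(u,v)=\tfrac12\mu^c_{\langle u,v\rangle}(E)+\int_{E\times E}\delta u\,\delta v\,dJ+\int_Euv\,d\kappa .
$$

The measure $J$ is symmetric and does not charge the diagonal. The finite signed measure $\mu^c_{\langle u,v\rangle}$ is symmetric and bilinear in $u,v$, and $\mu^c_{\langle u\rangle}:=\mu^c_{\langle u,u\rangle}\ge0$. Sets of zero capacity are null for $\mu^c_{\langle u\rangle}$, for $\kappa$ and for the marginals of $J$. For $u,v,w\in\mathcal F_{e,b}$ and $T\in C^1(\mathbb R)$ with $T(0)=0$,

$$
\mu^c_{\langle uv,w\rangle}=u\,\mu^c_{\langle v,w\rangle}+v\,\mu^c_{\langle u,w\rangle},\qquad
\mu^c_{\langle T(u)\rangle}=T'(u)^2\mu^c_{\langle u\rangle}.
$$

Our computations take place in the spaces

$$
\mathcal C:=\{u\in\mathcal F_e:\ |u|\le G_1g\text{ q.e. for some bounded, $m$-integrable Borel }g\ge0\}
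$$

and $\mathcal C^0:=\mathcal C\cap\mathcal F^0$. Both are ideals of $\mathcal F_{e,b}$ contained in $\mathcal F\cap L^1(E;m)$. The space $\mathcal C$ contains $G_1(L^1\cap L^\infty)$, so it is $\mathcal E_1$-dense in $\mathcal F$. For $\alpha\ge1$ and $g\ge0$, the strong Markov property gives $\mathbf H^\alpha G_1g\le G_1g$. Hence

$$
\int_{E_0}\big(|u|+\mathbf H^\alpha|u|\big)\,dm<\infty\qquad\text{for }u\in\mathcal C,\ \alpha\ge1. \tag{2.1}
$$

LEMMA 2.1. *For every $u\in\mathcal F_e$ there are $u_n\in\mathcal C$ such that $|u_n|\le|u|$, $u_n\to u$ q.e. and $\mathcal E(u-u_n)\to0$.*

PROOF. By density, $u$ has an approximating sequence $v_n\in\mathcal C$. The functions $w_n:=(u\wedge|v_n|)\vee(-|v_n|)$ belong to $\mathcal C$, satisfy $|w_n|\le|u|$ and converge to $u$ $m$-a.e. Their energies are bounded, because $2(a\wedge b)=a+b-|a-b|$ and the absolute value is a normal contraction. By the Banach–Saks theorem, the Cesàro means of a subsequence are $\mathcal E$-Cauchy. These means form an approximating sequence for $u$, and (A) gives the required subsequence. $\square$

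For $\alpha\ge1$, the *$\alpha$-order Feller measures* on $F\times F$ and $F$ are

$$
U_\alpha(d\xi,d\eta):=\alpha\int_{E_0}\mathbf H^\alpha(x,d\xi)\mathbf H(x,d\eta)\,m(dx),\qquad
V_\alpha(d\xi):=\alpha\int_{E_0}\mathbf H^\alpha(x,d\xi)q(x)\,m(dx).
$$

For bounded $f$ and $0\le\alpha<\beta$, the Markov property gives the resolvent equation

$$
\mathbf H^\alpha f-\mathbf H^\beta f=(\beta-\alpha)G^0_\alpha\mathbf H^\beta f=(\beta-\alpha)G^0_\beta\mathbf H^\alpha f. \tag{2.2}
$$

The next lemma is well known, and we include its short proof.

LEMMA 2.2. *The measure $U_\alpha$ is symmetric, and $U_\alpha$ and $V_\alpha$ increase with $\alpha$.*

PROOF. The space $\mathcal C$ contains a strictly positive function. So by (2.1) there are sets $A_k\uparrow F$ with $U_\alpha(A_k\times F)<\infty$ for all $k$ and $\alpha$. By the monotone class theorem, it suffices to test $U_\alpha$ on products $f\otimes g$ of bounded nonnegative functions. By (2.2),

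$$
U_\alpha(f\otimes g)=\alpha(\mathbf H^\alpha f,\mathbf H^\alpha g)+\alpha^2(\mathbf H^\alpha f,G^0_0\mathbf H^\alpha g),
$$

which is symmetric in $f$ and $g$.

Now let $w$ be $\mathbf Hg$ or $q$. Then $\alpha G^0_\alpha w\le w$, by (2.2) and the bound $\alpha G^0_\alpha1+\mathbf H^\alpha1\le1$. Thus, for $\beta>\alpha$,

$$
\alpha(\mathbf H^\alpha f,w)=\alpha(\mathbf H^\beta f,w)+(\beta-\alpha)(\mathbf H^\beta f,\alpha G^0_\alpha w)\le\beta(\mathbf H^\beta f,w).\qquad\square
$$

The *Feller measure* and the *supplementary Feller measure* are the increasing limits

$$
U:=\lim_{\alpha\to\infty}U_\alpha,\qquad V:=\lim_{\alpha\to\infty}V_\alpha .
$$

Since $\mathbf H^\alpha f=\mathbf Hf-\alpha G^0_\alpha\mathbf Hf$, we have $U(f\otimes g)=L(\mathbf Hf,\mathbf Hg)$ and $V(f)=L(\mathbf Hf,q)$, where $L(v,w):=\lim_{\alpha\to\infty}\alpha(v-\alpha G^0_\alpha v,w)$ is the energy functional. So these are the measures defined in [4], (2.10) and (2.15). Sets of zero capacity are null for $V$ and for the marginals of $U$.

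**3. Approximating networks and Douglas integrals.** Let $\alpha\ge1$. For $x\in E_0$, let $K_\alpha(x,\cdot)$ be the $\mathbf P_x$-law of $X_{\tau\wedge\sigma}$, where $\tau$ is an independent exponential time of rate $\alpha$. This is a probability measure on $E_\partial$. Its restrictions to $E_0$ and $F$ are $\alpha G^0_\alpha(x,\cdot)$ and $\mathbf H^\alpha(x,\cdot)$.

The edges of our network form the set

$$
S:=\{(x,y)\in E_\partial\times E_\partial:\ x\in E_0\text{ or }y\in E_0\}.
$$

Since $G^0_\alpha$ is $m$-symmetric, there is a unique symmetric measure $J_\alpha$ carried by $S$ such that

$$
J_\alpha(dx,dy)=\tfrac\alpha2\,m(dx)K_\alpha(x,dy)\qquad\text{on }E_0\times E_\partial .
$$

Its marginals charge no subset of $E$ of zero capacity. Whenever the integral exists, put

$$
Q_\alpha(u,v):=\int\delta u\,\delta v\,dJ_\alpha .
$$

By (2.1), $\int|u(x)|\,J_\alpha(dx,dy)<\infty$ for $u\in\mathcal C$. So for $u\in\mathcal C$ and bounded $v$, the integral $Q_\alpha(u,v)$ converges absolutely, and symmetry gives the summation by parts formula

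$$
Q_\alpha(u,v)=2\int u(x)(v(x)-v(y))\,J_\alpha(dx,dy). \tag{3.1}
$$

LEMMA 3.1. *For $\varphi\in\mathcal C^0$ and $v\in\mathcal F_{e,b}$,*

$$
Q_\alpha(\varphi,v)=\mathcal E(\alpha G^0_\alpha\varphi,v). \tag{3.2}
$$

*Consequently,*

$$
Q_\alpha(\varphi,\mathbf Hv)=0,\qquad Q_\alpha(\varphi)\le\mathcal E(\varphi),\qquad\lim_{\alpha\to\infty}Q_\alpha(\varphi,v)=\mathcal E(\varphi,v). \tag{3.3}
$$

PROOF. By Lemma 2.1 and dominated convergence in (3.1), it suffices to prove (3.2) for $v\in\mathcal C$. As $\varphi$ vanishes q.e. on $F$, (3.1) reads

$$
Q_\alpha(\varphi,v)=\alpha(\varphi,\,v-\mathbf H^\alpha v-\alpha G^0_\alpha v).
$$

By (B),

$$
(\varphi,v-\mathbf H^\alpha v)=\mathcal E_\alpha(G^0_\alpha\varphi,v-\mathbf H^\alpha v)=\mathcal E_\alpha(G^0_\alpha\varphi,v)=\mathcal E(G^0_\alpha\varphi,v)+(\varphi,\alpha G^0_\alpha v).
$$

This proves (3.2), and (3.3) follows from (B) and (C). $\square$

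For $u\in\mathcal F_e$, let $\mathcal R(u)$ be the energy of $\mathbf Hu$ that remains after the part inside $F$ is removed:

$$
\mathcal R(u):=\mathcal E(\mathbf Hu)-\tfrac12\mu^c_{\langle\mathbf Hu\rangle}(F)-\int_{F\times F}(\delta u)^2\,dJ-\int_Fu^2\,d\kappa . \tag{3.4}
$$

By (C) and (D), $\mathcal R$ is a quadratic form with $0\le\mathcal R(u)\le\mathcal E(u)$. The next lemma is the main step.

LEMMA 3.2. *Let $u\in\mathcal C$ and $h:=\mathbf Hu$. Then $Q_\alpha(h)<\infty$ for every $\alpha\ge1$, and $\lim_{\alpha\to\infty}Q_\alpha(h)=\mathcal R(u)$.*

PROOF. Define symmetric measures on $E_\partial\times E_\partial$ by $\Gamma_\alpha:=(\delta h)^2J_\alpha$ and

$$
\int\Phi\,d\Gamma:=\tfrac12\int_E\Phi(x,x)\,d\mu^c_{\langle h\rangle}+\int_{E\times E}\Phi\,(\delta h)^2\,dJ+\tfrac12\int_E\big(\Phi(x,\partial)+\Phi(\partial,x)\big)h(x)^2\,d\kappa .
$$

Then $\Gamma_\alpha(S)=Q_\alpha(h)$. The measure $\Gamma$ has total mass $\mathcal E(h)$, and $\Gamma(S)=\mathcal R(u)$.

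For $\varphi\in\mathcal F_{e,b}$ we have

$$
\begin{aligned}
2\int\varphi(x)\,d\Gamma&=2\mathcal E(\varphi h,h)-\mathcal E(\varphi,h^2),\\
\int\varphi(x)\varphi(y)\,d\Gamma&=\mathcal E(\varphi h,\varphi h)-\mathcal E(\varphi,\varphi h^2).
\end{aligned}
\tag{3.5}
$$

For the strongly local parts, these follow from the Leibniz rule in (D). For the jumping parts, integrate the identities

$$
\begin{aligned}
(a+b)(s-t)^2&=2(as-bt)(s-t)-(a-b)(s^2-t^2),\\
ab(s-t)^2&=(as-bt)^2-(a-b)(as^2-bt^2)
\end{aligned}
\tag{3.6}
$$

with $a=\varphi(x)$, $b=\varphi(y)$, $s=h(x)$ and $t=h(y)$. The killing parts are the case $b=t=0$.

Now let $\varphi\in\mathcal C^0$ with $0\le\varphi\le1$. By (3.6), the identities (3.5) also hold with $\Gamma_\alpha$ and $Q_\alpha$ in place of $\Gamma$ and $\mathcal E$. In every term on their right-hand sides, the first argument lies in $\mathcal C^0$. Hence (3.3) shows that, as $\alpha\to\infty$,

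$$
\int\varphi(x)\,d\Gamma_\alpha\to\int\varphi(x)\,d\Gamma,\qquad
\int\varphi(x)\varphi(y)\,d\Gamma_\alpha\to\int\varphi(x)\varphi(y)\,d\Gamma .
$$

Next put $\psi:=\alpha G^0_\alpha\varphi$, so that $0\le\psi\le1_{E_0}$ q.e. We have $Q_\alpha(\varphi h,h)=0$ by (3.3), and $\mathcal E(\psi h,h)=0$ by (C). The first identity in (3.5), used for both forms, and (3.2) give

$$
2\int\varphi(x)\,d\Gamma_\alpha=-Q_\alpha(\varphi,h^2)=-\mathcal E(\psi,h^2)=2\int\psi(x)\,d\Gamma\le2\Gamma(E_0\times E_\partial).
$$

Choose a bounded, integrable Borel function $g>0$ and put $\varphi_n:=1\wedge nG^0_1g\in\mathcal C^0$. Since $G^0_1g>0$ on $E_0$, we have $\varphi_n\uparrow1_{E_0}$ q.e. Therefore

$$
\Gamma_\alpha(E_0\times E_\partial)\le\Gamma(E_0\times E_\partial). \tag{3.7}
$$

In particular, $Q_\alpha(h)\le2\mathcal E(h)<\infty$.

Finally, for $x$ and $y$ outside a set of zero capacity,

$$
\varphi_n(x)+\varphi_n(y)-\varphi_n(x)\varphi_n(y)\ \le\ 1_S(x,y)\ \le\ 1_{E_0}(x)+1_{E_0}(y)-\varphi_n(x)\varphi_n(y). \tag{3.8}
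$$

Integrate this against $\Gamma_\alpha$, use (3.7) on the right, and let $\alpha\to\infty$. We obtain

$$
\begin{aligned}
2\int\varphi_n(x)\,d\Gamma-\int\varphi_n(x)\varphi_n(y)\,d\Gamma
&\le\liminf_{\alpha\to\infty}Q_\alpha(h)\le\limsup_{\alpha\to\infty}Q_\alpha(h)\\
&\le2\Gamma(E_0\times E_\partial)-\int\varphi_n(x)\varphi_n(y)\,d\Gamma .
\end{aligned}
$$

As $n\to\infty$, both ends tend to $2\Gamma(E_0\times E_\partial)-\Gamma(E_0\times E_0)=\Gamma(S)=\mathcal R(u)$. $\square$

We now carry out the star–mesh computation for the network.

LEMMA 3.3. *For $u\in\mathcal C$ and $\alpha\ge1$,*

$$
Q_\alpha(\mathbf Hu)=\tfrac12\int_{F\times F}(\delta u)^2\,dU_\alpha+\int_Fu^2\,dV_\alpha .
$$

PROOF. Let $h:=\mathbf Hu$ and $f:=u-h$, and approximate $f$ by functions $f_n$ as in Lemma 2.1. Since $|f_n|\le|f|$, they belong to $\mathcal C^0$. By Fatou's lemma and (3.3),

$$
Q_\alpha(f-f_n)\le\liminf_{k\to\infty}Q_\alpha(f_k-f_n)\le\mathcal E(f-f_n)\to0 .
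$$

As $Q_\alpha(h)<\infty$, it follows that $Q_\alpha(f,h)=\lim_nQ_\alpha(f_n,h)=0$. Thus $Q_\alpha(h)=Q_\alpha(u,h)$.

Apply (3.1), and split the integral according to whether the first coordinate lies in $E_0$ or in $F$:

$$
Q_\alpha(h)=\alpha(u,h-K_\alpha h)+\alpha\int_{E_0}\int_Fu(\xi)\big(u(\xi)-h(y)\big)\,\mathbf H^\alpha(y,d\xi)\,m(dy).
$$

The first term vanishes, because $K_\alpha h=\alpha G^0_\alpha\mathbf Hu+\mathbf H^\alpha u=h$ $m$-a.e. on $E_0$ by (2.2). In the second term, substitute

$$
u(\xi)-h(y)=\int_F(u(\xi)-u(\eta))\,\mathbf H(y,d\eta)+u(\xi)q(y).
$$

This gives

$$
Q_\alpha(h)=\int_{F\times F}u(\xi)(u(\xi)-u(\eta))\,U_\alpha(d\xi,d\eta)+\int_Fu^2\,dV_\alpha ,
$$

where both integrals converge absolutely by (2.1). The symmetry of $U_\alpha$ completes the proof. $\square$

THEOREM 3.4. *For every $u\in\mathcal F_e$,*

$$
\mathcal E(\mathbf Hu)=\tfrac12\mu^c_{\langle\mathbf Hu\rangle}(F)+\int_{F\times F}(\delta u)^2\,d(\tfrac12U+J)+\int_Fu^2\,d(V+\kappa).
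$$

PROOF. By (3.4), we must show that $\mathcal R(u)$ equals the Douglas integral

$$
\mathcal D(u):=\tfrac12\int_{F\times F}(\delta u)^2\,dU+\int_Fu^2\,dV .
$$

For $u\in\mathcal C$, let $\alpha\to\infty$ in Lemma 3.3 and use Lemmas 2.2 and 3.2. In particular, $\mathcal D\le\mathcal E$ on $\mathcal C$.

For $u\in\mathcal F_e$, take $u_n$ as in Lemma 2.1. By Fatou's lemma,

$$
\mathcal D(u-u_n)\le\liminf_{k\to\infty}\mathcal D(u_k-u_n)\le\mathcal E(u-u_n)\to0 .
$$

Also $\mathcal R(u-u_n)\le\mathcal E(u-u_n)\to0$. Hence $\mathcal D(u)=\lim_n\mathcal D(u_n)=\lim_n\mathcal R(u_n)=\mathcal R(u)$. $\square$

EXAMPLE 3.5. The measure $V_\alpha$ records escape to infinity as well as killing, so it can be nonzero when the network has no edge to $\partial$. Let $X$ be Brownian motion in $\mathbb R^3$, let $F$ be the closed unit ball, and let $u\in C_c^\infty(\mathbb R^3)$ equal $1$ on $F$. For $r=|x|>1$,

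$$
\mathbf Hu=1/r,\qquad q=1-1/r,\qquad \mathbf H^\alpha1=r^{-1}e^{-\sqrt{2\alpha}(r-1)} .
$$

Lemma 3.3 gives

$$
Q_\alpha(\mathbf Hu)=V_\alpha(F)=4\pi\alpha\int_1^\infty(r-1)e^{-\sqrt{2\alpha}(r-1)}\,dr=2\pi
$$

for every $\alpha\ge1$. This agrees with $\mathcal R(u)=\frac12\int_{|x|>1}|x|^{-4}\,dx=2\pi$.

**4. Beurling–Deny decomposition of the trace form.** It remains to show that the first term on the right of (1.1) is strongly local. We need a special case of the energy image density property of Bouleau and Hirsch [2], which can be proved directly.

LEMMA 4.1. *For $u,v\in\mathcal F_e$ and $c\in\mathbb R$, the restriction of $\mu^c_{\langle u,v\rangle}$ to $\{u=c\}$ is zero.*

PROOF. By the Cauchy–Schwarz inequality, it suffices to show that $\mu^c_{\langle u\rangle}(\{u=c\})=0$. The truncations of $u$ at levels $n>|c|$ have the same level set $\{u=c\}$ and are $\mathcal E$-convergent to $u$. Since $\mu^c_{\langle\cdot\rangle}(E)\le2\mathcal E(\cdot)$, we may assume that $u$ is bounded.

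The functions $T_n(t):=\int_0^t(1\wedge n|s-c|)\,ds$ are normal contractions of class $C^1$, with $T_n'(c)=0$ and $T_n(t)\to t$. By (A) and (D),

$$
\mathcal E(u)\le\liminf_{n\to\infty}\mathcal E(T_n(u))\le\mathcal E(u)-\tfrac12\mu^c_{\langle u\rangle}(\{u=c\}).\qquad\square
$$

Let $\mu$ be a nonzero Radon measure that charges no set of zero capacity and has quasi-support $F$. Its topological support $\widetilde F$ contains $F$ up to a set of zero capacity. Two quasi-continuous functions agree $\mu$-a.e. if and only if they agree q.e. on $F$ ([10], Theorem 4.6.2).

Let $Y$ be the time change of $X$ by the positive continuous additive functional with Revuz measure $\mu$. By the time change theorem ([10], Theorem 6.2.1; [3], Section 5.2), the Dirichlet form of $Y$ is regular on $L^2(\widetilde F;\mu)$ and is given by

$$
\check{\mathcal F}_e=\mathcal F_e|_F,\qquad\check{\mathcal F}=\check{\mathcal F}_e\cap L^2(F;\mu),\qquad\check{\mathcal E}(u,v)=\mathcal E(\mathbf Hu,\mathbf Hv).
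$$

THEOREM 4.2. *The strongly local part of $(\check{\mathcal E},\check{\mathcal F})$ is*

$$
\check{\mathcal E}^c(u,v)=\tfrac12\mu^c_{\langle\mathbf Hu,\mathbf Hv\rangle}(F)=\tfrac12\mu^c_{\langle u,v\rangle}(F),\qquad u,v\in\mathcal F_e. \tag{4.1}
$$

*With $d$ denoting the diagonal, its jumping and killing measures are*

$$
\check J=(\tfrac12U+J)\big|_{(F\times F)\setminus d},\qquad\check\kappa=V+\kappa|_F . \tag{4.2}
$$

PROOF. The two expressions in (4.1) agree by Lemma 4.1, since $u-\mathbf Hu$ and $v-\mathbf Hv$ vanish q.e. on $F$. Take (4.1) and (4.2) as definitions. Theorem 3.4 and polarization give

$$
\check{\mathcal E}(u,v)=\check{\mathcal E}^c(u,v)+\int\delta u\,\delta v\,d\check J+\int uv\,d\check\kappa,\qquad u,v\in\mathcal F_e. \tag{4.3}
$$

A function in $\check{\mathcal F}\cap C_c(\widetilde F)$ extends continuously to $E$, so it agrees q.e. on $F$ with its representative in $\mathcal F_e$. Thus (4.3) applies to such functions.

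Suppose that $u,v\in\check{\mathcal F}\cap C_c(\widetilde F)$ and that $u$ equals a constant $c$ near the support of $v$. Then $F\subset\{u=c\}\cup\{v=0\}$ q.e., and Lemma 4.1 gives $\check{\mathcal E}^c(u,v)=0$. So $\check{\mathcal E}^c$ is strongly local.

For disjoint compact sets $A,B\subset\widetilde F$, regularity provides $u\in\check{\mathcal F}\cap C_c(\widetilde F)$ with $u\ge1$ on $A$ and $u\le0$ on $B$. By (4.3),

$$
\check J(A\times B)+\check\kappa(A)\le\check{\mathcal E}(u)<\infty .
$$

Hence $\check\kappa$ is a Radon measure on $\widetilde F$, and $\check J$ is a symmetric Radon measure off the diagonal.

A regular Dirichlet form has only one decomposition into a strongly local form, a symmetric Radon jumping measure and a Radon killing measure ([10], Theorem 3.2.1). Therefore (4.3) is the Beurling–Deny decomposition of $(\check{\mathcal E},\check{\mathcal F})$. $\square$
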